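\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\bP{{\mathbf P}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\def\de{\partial}
\def\bF{\overline{F}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\DR}{DR}

\begin{document}

\title[K\"ahler identities for generalized $V$-filtrations]{K\"ahler identities for the Koszul complexes of generalized $V$-filtrations}
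\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Dirks and Olano showed that two Koszul complexes, built from a generalized $V$-filtration, are strictly filtered and compute the restrictions of a mixed Hodge module on $X\times\A^r$ to the zero section. The two complexes have the same terms. We prove that every homogeneous polynomial in their differentials $d$ and $\delta$ is strict, and that a $d\delta$-lemma holds in each weight.

These results come from a Hodge theory for the terms themselves. When $X$ is a point, the graded pieces of the $V$-filtration are mixed Hodge structures, usually of infinite dimension, with polarizations given by a Gaussian integral. The associated Laplacians split off from both Koszul complexes a canonical complex of finite dimensional mixed Hodge structures. They also describe the Koszul complexes in the range where filtered acyclicity fails.
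\end{abstract}

\maketitle

\section{Introduction}
The restriction of a mixed Hodge module to a hypersurface is computed by nearby and vanishing cycles, hence by the $V$-filtration. Formulas of the same kind in higher codimension were found in \cite{CD,CDS}, and are used to study local cohomology and minimal exponents \cite{CDMO}. Chen, Dirks and Olano \cite{CDO} extended them to the generalized $V$-filtrations of Sabbah \cite{Sabbah}.

One feature of the hypersurface case is absent from these formulas. For a hypersurface, the terms of the complexes are Hodge-theoretic objects, and the good behavior of the differentials follows from this. In higher codimension the terms are not even holonomic. The purpose of this paper is to show that they nevertheless have a Hodge theory, and to use it to strengthen the main theorem of \cite{CDO}.

Let $X$ be a smooth complex algebraic variety and let $\sigma\colon X\to T=X\times\A^r_t$ be the zero section. Fix a non-degenerate slope $L=\sum_{i=1}^r a_is_i$, so that the $a_i$ are positive integers. Let $M$ be a mixed Hodge module on $T$ with underlying $\cD$-module $\cM$. The graded pieces $\Gr_L^\lambda(\cM)$, $\lambda\in\Q$, of its ${}^LV$-filtration are $\cD_X$-modules, on which
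\[N=\sum_{i=1}^r a_i\de_{t_i}t_i-\lambda\]
is nilpotent. They carry the induced Hodge filtration $F$ and the relative monodromy filtration $W$. Let $e_I$ be the standard basis of $\bigwedge\C^r$, put $a_I=\sum_{i\in I}a_i$, and define
\[K_L^\chi(\cM)=\bigoplus_{I\subseteq\{1,\dots,r\}}\Gr_L^{\chi+a_I}(\cM)\,e_I,\qquad d=\sum_i t_i\,e_i\wedge,\qquad \delta=\sum_i a_i\de_{t_i}\,e_i^*\lrcorner.\]
A direct computation gives
\begin{equation}\label{eq-homotopy} d^2=\delta^2=0,\qquad d\delta+\delta d=\chi+N.\end{equation}
Write $K^j$ for the part with $|I|=j$. The complex $B^\chi_L(\cM)$ of \cite{CDO} has the term $K^j$ in degree $j$ and the differential $d$. After rescaling the $e_I$, their complex $C_L^\chi(\cM)$ has the term $K^j(j)$ in degree $-j$ and the differential $\delta$. Here $F_p(K^j(j))=F_{p-j}K^j$.

By \cite[Thm.~A]{CDO}, the complex $B_L^\chi$ is filtered acyclic for $\chi>0$, and $C_L^\chi$ is filtered acyclic for $\chi<0$. For $\chi=0$ the maps $d$ and $\delta$ are strict, and the two complexes compute $\sigma^!(\cM,F)$ and $\sigma^*(\cM,F)$, together with the weight graded pieces of their cohomology. Our first result treats the two differentials together.

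\begin{introthm}\label{thm-main}
Let $M$ be a mixed Hodge module on $X\times\A^r_t$, let $L$ be a non-degenerate slope, and let $K=K^0_L(\cM)$.
\begin{enumerate}
\item Let $P$ be a matrix whose entries are non-commutative polynomials in $d$, $\delta$ and endomorphisms of $M$, with $\delta$ occurring exactly $m$ times in every monomial. Then the map defined by $P$ between direct sums of copies of $K$ is strict:
\[\im(P)\cap F_{p+m}=P(F_p)\quad\text{for all }p.\]
\item On $\Gr^W_kK$ we have
\[\ker d\cap\im\delta=\ker\delta\cap\im d=\im d\delta.\]
If $\cP=(\ker d\cap\ker\delta)/\im d\delta$, with its induced filtration, then there are canonical isomorphisms in the filtered derived category of $\cD_X$-modules
\[\Gr^W_kB^0_L(\cM)\cong\bigoplus_j\cP^j[-j],\qquad \Gr^W_kC^0_L(\cM)\cong\bigoplus_j\cP^j(j)[j].\]
\end{enumerate}
\end{introthm}

The cases $P=d$ and $P=\delta$ are the strictness statements of \cite{CD,CDS,CDO}. A composition of strict maps need not be strict, so already the case $P=d\delta$ requires more. Part (2) is the analogue of the $dd^c$-lemma and of formality for compact K\"ahler manifolds \cite{DGMS}.

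A cone construction reduces Theorem~\ref{thm-main} to the Hodge theory of the case where $X$ is a point. There the spaces $\Gr_L^\lambda(\cM)$ are usually infinite dimensional if $r>1$, although each $F_p\Gr_L^\lambda(\cM)$ is finite dimensional. Mixed Hodge structures of this kind are defined in Definition~\ref{defi-MHS}.

\begin{introthm}\label{thm-Gauss}
Let $X$ be a point. Each $\Gr_L^\lambda(\cM)$ has a filtration $\bF$, natural in $M$, such that $(F,\bF,W)$ is a complex mixed Hodge structure. If $M$ is pure and $L$-monodromic, with polarization $S$, then the Hermitian form
\[\langle u,v\rangle=\int_{\C^r}S(u,\overline v)\,e^{-|t|^2}\]
on $\Gr^\lambda_L(\cM)$ is non-degenerate on every $F_p$ and $(-1)^p$-definite on $F_p\cap F_{p-1}^\perp$.
\end{introthm}

The operators $t_i$ and $\de_{t_i}$ are adjoint for this form, as they are on Fock space. As a result $K^\chi_L(\cM)$ behaves like the space of differential forms on a compact K\"ahler manifold, with values in a line bundle whose curvature is $\chi$ times the K\"ahler form. This leads to a description of the Koszul complexes for every $\chi$.

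\begin{introthm}\label{thm-harmonic}
Let $X$ be a point and $\chi\in\Q$. There are natural endomorphisms $\Box_B,\Box_C$ of $K=K^\chi_L(\cM)$ which preserve $K^j$, $F$ and $W$, commute with $d$ and $\delta$, have real non-negative eigenvalues, and satisfy
\[\Box_B-\Box_C=\chi.\]
The first is filtered null-homotopic on $B^\chi_L$ and the second on $C^\chi_L$. Put $\Psi=\ker(\Box_B\Box_C)$.
\begin{enumerate}
\item The space $\Psi$ is finite dimensional and is an exact functor of $M$. We have $K=\Psi\oplus\im(\Box_B\Box_C)$, and the second summand is filtered contractible in both complexes.
\item If $\chi=0$, then $(K,F,d,\delta)$ is naturally isomorphic to its associated graded for $F$. Each $\Psi^j$ is a complex mixed Hodge structure with Hodge filtration $F$ and weight filtration $W_{\bullet-j}$. The maps
\[d\colon\Psi^j\to\Psi^{j+1},\qquad\delta\colon\Psi^j\to\Psi^{j-1}(-1)\]
are morphisms, and the resulting complexes represent $\sigma^!M$ and $\sigma^*M$ in the derived category of complex mixed Hodge structures.
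\item The complex $B_L^\chi$ for $\chi<0$, and the complex $C_L^\chi$ for $\chi>0$, is filtered homotopy equivalent to the cone of $\chi+N\colon\Phi(1)\to\Phi$, where $\Phi\subseteq\Psi$ is a natural strictly filtered subcomplex. The cohomology of its Rees complex is $H^\bullet(\Phi)$, with the Rees variable acting by $-N/\chi$.
\end{enumerate}
\end{introthm}

The relation $\Box_B-\Box_C=\chi$ is the analogue of the Bochner--Kodaira--Nakano identity. It shows that $\Box_B$ is invertible for $\chi>0$ and that $\Box_C$ is invertible for $\chi<0$. The acyclicity theorem of \cite{CDO} is the corresponding vanishing theorem.

\begin{rmk}
For $r=1$, part (2) is the usual diagram of unipotent vanishing and nearby cycles. For $r>1$, iterating these functors also gives finite dimensional complexes, but they depend on an ordering of the coordinates and are not subcomplexes of $K$. The assumption on $X$ in Theorem~\ref{thm-harmonic} is needed: when $\dim X>0$, the complex $B^0_L$ need not contain a quasi-isomorphic holonomic subcomplex (Example~\ref{eg-base}).
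\end{rmk}

\begin{rmk}
Theorem~\ref{thm-Gauss} is modelled on the sign rule conjectured by Schmid and Vilonen \cite{SV} for sections of Hodge modules on flag varieties. For positivity on the lowest Hodge piece, and a version of that conjecture for signature characters, see \cite{DV}. Our proof does not use these results. The relation between the Hodge filtration and Sabbah's multivariate $V$-filtration, which is a different question from ours, is studied in \cite{DY}.
\end{rmk}

\textit{Outline.} Section~\ref{sect-prelim} recalls polarizations and specialization, and adapts Deligne's splitting to infinite dimension. Section~\ref{sect-Gauss} proves Theorem~\ref{thm-Gauss}. The idea is to approximate the Gaussian by the Hodge norm of a section of a hypergeometric variation of Hodge structure, whose Hodge filtration agrees with that of $\cD$ in a long range, and then to apply Saito's direct image theorem. Section~\ref{sect-Koszul} contains the K\"ahler identities, the proofs of Theorems~\ref{thm-harmonic} and~\ref{thm-main}, and examples.

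\section{Preliminaries}\label{sect-prelim}
Unless stated otherwise, we index $F$ as for right $\cD$-modules. This differs from the indexing in \cite{CDO} by a constant. On affine space we identify a module with its global sections, and pass between left and right modules using the standard volume form.

\subsection{Polarizations}
Let $(V,F)$ be a filtered vector space, with $F_p$ finite dimensional and zero for $p\ll0$. We say that a Hermitian form \emph{polarizes} $V$ if it is non-degenerate on each $F_p$ and $(-1)^p$-definite on $F_p\cap F_{p-1}^\perp$.

We regard Saito's mixed Hodge modules \cite{SaitoMHP,SaitoMHM} as complex mixed Hodge modules in the sense of \cite{SS}; see \cite[\S2.1]{DV} for a summary. Thus, if $\cM^h$ is the filtered module underlying the dual of $M$, there is a natural sesquilinear pairing $S$ between $\cM$ and $\cM^h$. For right modules it takes values in currents of top degree. On affine space these currents are tempered, because $M$ extends to a compactification. If $M$ is pure of weight $k$, a polarization identifies $F_p\cM$ with $F_{p+k}\cM^h$ and makes $S$ a Hermitian pairing on $\cM$.

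A polarized complex variation of Hodge structure on an algebraic variety is a sum $\bigoplus\mathbb V_i\otimes E_i$, where the $\mathbb V_i$ are variations with distinct irreducible local systems and the $E_i$ are constant Hodge structures \cite[1.13]{DeligneFin}. Hence a polarized Hodge module is an orthogonal sum of complex Hodge modules with simple underlying $\cD$-modules. Up to a shift of Hodge types, all pure complex Hodge modules below are direct summands of Saito's Hodge modules.

\begin{thm}[{\cite[Thm.~5.3.1]{SaitoMHP}, \cite[Ch.~14]{SS}}]\label{thm-Saito}
Let $(\cM,F,S)$ be a polarized Hodge module on a smooth projective variety $Y$, and put $H^i=\mathbf H^i(Y,\DR\cM)$. Then $F_pH^i=\mathbf H^i(Y,F_p\DR\cM)$, and there is a Lefschetz decomposition $H^0\cong H^0_{\rm prim}\oplus H^{-2}(-1)$. The space $H^0_{\rm prim}$ is polarized by a form which, on the classes of global sections $u,v$ of the right module $\cM$, equals $\int_YS(u,\overline v)$.
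\end{thm}

Here and in Theorem~\ref{thm-Gauss}, a constant depending only on the weight and the dimension has been absorbed in $S$.

\begin{lem}\label{lem-tensor}
Let $(\cM,S)$ be a polarized right Hodge module on $Y$ with strict support $Z$. Let $(\cV,Q)$ be a polarized left Hodge module with strict support $Y$, which extends a variation of weight $0$ and is filtered accordingly. Assume that their characteristic varieties meet only in the zero section. Then $\cM\otimes_{\cO}\cV$ is a Hodge module with strict support $Z$ and the same weight as $\cM$. Its Rees module is the tensor product of the Rees modules, and it is polarized by the product $S\cdot Q$.
\end{lem}
\begin{proof}
The diagonal is non-characteristic for $\cM\boxtimes\cV$. So everything except the formula for the polarization is Saito's non-characteristic restriction theorem; see \cite[2.25, 3.28]{SaitoMHM} and \cite[Thm.~9.3]{Schnell}.

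The current $S(u,\overline v)$ is killed by the annihilator of $u$, so its wave front set lies in the characteristic variety of $\cM$. The same holds for $Q$ and $\cV$. Hence the products are defined and satisfy the Leibniz rule \cite[Thms.~8.2.10, 8.3.1]{Hormander}, and they give a sesquilinear pairing on $\cM\otimes\cV$. This pairing agrees with a polarization on a dense open subset of $Z$. Locally, the difference therefore takes values in currents supported in $\{f=0\}$, where $f$ does not vanish on $Z$. Given local generators $w_i$ of $\cM\otimes\cV$ and a section $w$, the difference vanishes on the pairs $(w_if^m,w)$ for $m\gg0$. By strict support the $w_if^m$ are still generators, so the difference is zero.
\end{proof}

\subsection{Specialization}\label{subsect-Sp}
We recall some facts from \cite[\S3.1]{CDO}. Put $\Theta=\sum a_i\de_{t_i}t_i$. A mixed Hodge module on $T$ is \emph{$L$-monodromic} if $\cM=\bigoplus_{\lambda\in\Q}\cM^\lambda$, with $\Theta-\lambda$ nilpotent on $\cM^\lambda$. There is an exact functor $\Sp_L$ from mixed Hodge modules on $T$ to $L$-monodromic ones, such that
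\[(\Sp_L(\cM),F,W)=\bigoplus_{\lambda}(\Gr_L^\lambda(\cM),F,W).\]
It is defined by nearby cycles, so $N$ underlies, up to a scalar, a morphism $\Sp_L(M)\to\Sp_L(M)(-1)$. If $M$ is $L$-monodromic, then $M\cong\Sp_L(M)$. In particular, in that case
\begin{equation}\label{eq-graded}F_p\cM=\bigoplus_\lambda F_p\cM^\lambda.\end{equation}
Since $K^\chi_L(\cM)=K^\chi_L(\Sp_L(\cM))$, we may assume that $M$ is $L$-monodromic when studying these complexes.

\subsection{Hodge structures of infinite dimension}
\begin{defi}\label{defi-MHS}
A \emph{complex mixed Hodge structure} is a vector space $V$ with a finite increasing filtration $W$, an exhaustive increasing filtration $F$, and a decreasing filtration $\bF$. We require that $F_p$ is finite dimensional and zero for $p\ll0$, and that
\[\Gr^W_kV=F_p\oplus\bF^{p+k+1}\quad\text{for all }p,k.\]
\end{defi}

Then $\Gr_k^WV=\bigoplus_pH_{p,k}$, where $H_{p,k}=F_p\cap\bF^{p+k}$ is the part of type $(-p,p+k)$. We call $p$ the \emph{level}. A linear map $f$ between mixed Hodge structures has \emph{order $m$} if
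\[f(W_k)\subseteq W_k,\qquad f(F_p)\subseteq F_{p+m},\qquad f(\bF^q)\subseteq\bF^{q+m-1}.\]
The splitting in the next lemma is Deligne's \cite[1.2.11]{HodgeII}.

\begin{lem}\label{lem-Deligne}
There is a natural isomorphism $V\cong\bigoplus H_{p,k}$ which respects $F$ and $W$ and induces the identity on $\Gr^WV$. In terms of it, a map of order $m$ is a sum $f''+f'$, where $f''$ raises the level by $m$, while $f'$ raises the level by $m-1$ and preserves $k$.
\end{lem}
\begin{proof}
Let $G^p=\sum_iW_i\cap\bF^{p+i}$. Suppose that $\sum x_i\in W_k$, with $x_i\in W_i\cap\bF^{p+i}$. Then $\sum_{i\geq k}x_i\in W_k\cap\bF^{p+k}$. Thus $G^p$ induces $\bF^{p+k}$ on $\Gr^W_kV$, and by induction on $k$,
\[W_k=(F_p\cap W_k)\oplus(G^{p+1}\cap W_k).\]
So the spaces $F_p\cap G^p\cong\Gr_G^pV$ form a grading of $V$ which splits $F$ and $G$, and every $W_k$ is graded. The map $W_k\cap\bF^{p+k}\to\Gr_G^pV$ kills $W_{k-1}\cap\bF^{p+k}$ and $W_k\cap\bF^{p+k+1}$. It therefore defines a section of $W_k\Gr^p_GV\to H_{p,k}$. These sections give the isomorphism.

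A map of order $m$ sends $W_k\cap\bF^{p+k}$ to $W_k\cap\bF^{p+m-1+k}$. Hence it sends $G^p$ to $G^{p+m-1}$ and has only the two stated components. The component $f'$ is the induced map on $\Gr_G$, and so it commutes with the sections.
\end{proof}

\begin{rmk}\label{rmk-mirror}
The same argument applies with $\bF$ in place of $F$ and $\sum_iW_i\cap F_{q-i}$ in place of $G^p$. It gives a natural grading of $V$ by $q$, with finite dimensional pieces, which splits $\bF$, is compatible with $W$, and induces the grading by $q=p+k$ on $\Gr^WV$. A map of order $m$ has components of degrees $m$ and $m-1$ for this grading as well.
\end{rmk}

\section{Gaussian Polarizations}\label{sect-Gauss}
\subsection{A hypergeometric approximation of the Gaussian}
In this subsection $t$ is a single variable and $\theta=t\de_t$. Fix positive integers $n\geq2$, $b$ and $q$. Put $\epsilon_j=(b+2j)/q$ for $0\leq j\leq n$, and assume that $\sum\epsilon_j<1/2$. Define
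\[\varphi_j(t)=|t|^{2j}\,|1-t^q|^{-2\epsilon_j},\qquad \varphi=\varphi_0*\dots*\varphi_n.\]
The convolution is taken on the group $\C^*$, with Haar measure $d^\times t=|t|^{-2}d^2t$. This choice was suggested by Schoenberg's description of totally positive functions by convolutions of exponentials \cite{Schoenberg}.

The norms $|f|_c=\int|f|\,|t|^c\,d^\times t$ satisfy $|f*g|_c\leq|f|_c|g|_c$. We have
\begin{equation}\label{eq-first}(\theta-j)\varphi_j=(b+2j)\frac{t^q}{1-t^q}\,\varphi_j=t^q(\theta+b+j)\varphi_j\end{equation}
as distributions, and $|\varphi_j|_1$ and $|\theta\varphi_j|_1$ are finite. The operator $\theta$ may be applied to any one factor of a convolution, while multiplication by $t^q$ distributes over all factors. Hence $\varphi$ is killed by
\[H=\prod_{j=0}^n(\theta-j)-t^q\prod_{j=0}^n(\theta+b+j).\]

In the variable $y=t^q$, this is a constant multiple of the hypergeometric operator
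\[\prod_{j=0}^n(y\de_y-\alpha_j)-y\prod_{j=0}^n(y\de_y-\beta_j),\qquad\alpha_j=\frac jq,\quad\beta_j=-\frac{b+j}q.\]
We use three facts about it.
\begin{enumerate}
\item[(a)] Its monodromy is irreducible, since no $\alpha_i-\beta_j$ is an integer \cite[\S3]{BH}.
\item[(b)] At $y=1$ it has holomorphic solutions of orders $0,\dots,n-1$, and a further solution with the non-integral exponent $\gamma=n-\sum\epsilon_j$ \cite[\S2]{BH}.
\item[(c)] A polarized complex variation of Hodge structure on it has Hodge numbers $(1,\dots,1)$.
\end{enumerate}
For (c), Fedorov's theorem \cite[Thm.~1]{Fedorov} says the following. Reduce the $\alpha_i$ and $\beta_j$ to $[0,1)$ and order them increasingly. Then, up to a shift, the Hodge numbers are the cardinalities of the fibers of $j\mapsto\#\{i\mid\alpha_i<\beta_j\}-j$. In our case all the $\alpha_i$ precede all the $\beta_j$, so this map is a bijection onto an interval.

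\begin{prop}\label{prop-kernel}
There is a polarized left Hodge module $(\cV,Q)$ with strict support $\bP^1$, which is a variation of weight $0$ outside $\{t^q=1\}$, and a section $\omega$ with $Q(\omega,\overline\omega)=\varphi$, such that
\[F_p\cD_{\bP^1}\otimes_\cO\cO(b\cdot\infty)\to F_p\cV,\qquad A\otimes g\mapsto A(g\omega),\]
is an isomorphism for all $p\leq n$.
\end{prop}
\begin{proof}
We first work on the $y$-line. On the fibers of $(y_0,\dots,y_n)\mapsto y=y_0\cdots y_n$, consider the form
\[\omega=\prod_{j=0}^ny_j^{\alpha_j}(1-y_j)^{-\epsilon_j}\cdot\frac{dy_1}{y_1}\wedge\dots\wedge\frac{dy_n}{y_n}.\]
It becomes a rational form after adjoining $q$th roots of all $y_j$ and $1-y_j$. The integral of $|\omega|^2$ over a fiber is a constant multiple of $\varphi$. It is finite for almost all $y$, so $\omega$ is holomorphic on a smooth projective model of the general fiber. Thus, over a Zariski open set, $\omega$ is a section of the lowest Hodge piece of a polarized variation. We normalize this variation to have weight $0$, lowest level $0$, and $Q(\omega,\overline\omega)=\varphi$.

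Write the variation as $\bigoplus\mathbb V_i\otimes E_i$, with each $\mathbb V_i$ of lowest level $0$. The flat subbundle generated by $\omega$ has the form $\bigoplus\mathbb V_i\otimes E_i'$ with $E_i'\subseteq F_0E_i$. It is therefore a subvariation, and $Q$ is non-degenerate on it. For every differential operator $A$ we have $Q(H\omega,\overline{A\omega})=\overline AH\varphi=0$. Hence $H\omega=0$, and by (a) the subvariation is $\cD/\cD H$. By (c) and Griffiths transversality, its Hodge bundle $F_p$ is generically spanned by $\omega,\de\omega,\dots,\de^p\omega$, for $p\leq n$.

Let $\cV$ be the Hodge module with strict support $\bP^1$ extending the pull-back of this variation to the $t$-line. Let $\cV_0\subseteq\cV$ be the Deligne lattice with exponents in $(-1,0]$, and let $F_p\cV_0$ be the subbundles extending the Hodge bundles. Then $F_p\cV=\sum_iF_i\cD\cdot F_{p-i}\cV_0$, and $Q$ is given on $\cV_0$ by locally integrable functions \cite[Ch.~7]{SS}. It remains to see that $\omega,\de\omega,\dots,\de^n\omega$ is a frame of $\cV_0$ on $\A^1$, and that the same holds for $t^b\omega$ at $\infty$.

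The operator $t^{-n-1}H$ has polynomial coefficients and leading term $(1-t^q)\de_t^{n+1}$. This settles the points of $\A^1$ with $t^q\neq1$. The section $t^b\omega$ satisfies the same equation in the variable $1/t$, which settles $\infty$. Finally, let $x$ be a local coordinate at a root of $t^q=1$. By (b),
\[\omega=\sum_{i<n}x^ig_i(x)v_i+x^\gamma g_n(x)v_n,\]
with units $g_i$ and a multivalued flat frame $v_i$. Since $-1<\gamma-n<0$, the sections $v_0,\dots,v_{n-1},x^{\gamma-n}v_n$ form a frame of $\cV_0$. In this frame the matrix of $\omega,\dots,\de^n\omega$ is triangular modulo $x$, with non-zero diagonal.
\end{proof}

For a function on $\C$ of class $C^s$, put $\|f\|_s=\max_{m+m'\leq s}\sup\,(1+|t|)^s|\de^m\overline\de{}^{m'}f|$.

\begin{lem}\label{lem-limit}
Fix $n$, and let $b\to\infty$ and $b/q\to0$. Then $\|\varphi\|_{n-1}$ is eventually bounded, and $\varphi$ converges to $\frac{\pi^n}{n!}(1-|t|^2)_+^n$ in the norm $\|\cdot\|_{n-2}$.
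\end{lem}
\begin{proof}
We use the formula $\int f(t^q)\,d^\times t=q^{-1}\int f(y)\,d^\times y$. The annulus $1/2\leq|t^q|\leq2$ contributes $O(1/q)$ to $|\varphi_j|_c$, and dominated convergence applies outside it. So $\varphi_j\to|t|^{2j}1_{|t|<1}$ in $|\cdot|_c$ for every $c>-2j$. The convolution of these limits is $\frac{\pi^n}{n!}(1-|t|^2)^n_+$, since both are radial and have integral $\prod_j\frac{\pi}{a+j}$ against $|t|^{2a}d^\times t$ for $a>0$.

By \eqref{eq-first}, for any real $c$,
\[|(\theta-j)\varphi_j|_c=\epsilon_j\int|y|^{1+(2j+c)/q}\,|1-y|^{-1-2\epsilon_j}\,d^\times y.\]
The integral over $|y|\leq2$ is $O(1)$, and the rest is $O(q/b)$. So this norm is eventually bounded. By conjugation, so is $|\overline\theta\varphi_j|_c$ for $c>-2j$.

Now let $m\geq m'$ and $m+m'\leq n+1$. In the expression
\[t^m\overline t{}^{m'}\de^m\overline\de{}^{m'}\varphi=\prod_{j<m}(\theta-j)\prod_{i<m'}(\overline\theta-i)\,\varphi,\]
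apply $\theta-j$ to the factor $\varphi_j$, and $\overline\theta-i$ to the factor $\varphi_{m+i}$. Every factor is then bounded in $|\cdot|_c$ for $c>-2m$. Taking $c=e+2-m-m'$ bounds $\int|t|^e|\de^m\overline\de{}^{m'}\varphi|\,d^2t$ for each $e\geq0$. The case $m<m'$ follows by conjugation, and $\varphi$ is smooth at $0$ by Proposition~\ref{prop-kernel}. The Sobolev embedding $W^{2,1}\subseteq C^0$ on unit discs now bounds $\|\varphi\|_{n-1}$. The convergence follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-Gauss}}
We assume that $M$ is $L$-monodromic on $\A^r$. The Gaussian integral defines a natural pairing $\langle\,,\rangle$ between $\cM$ and $\cM^h$. Integration by parts gives
\begin{equation}\label{eq-adjoint}\langle\de_{t_i}u,v\rangle=\langle u,t_iv\rangle,\qquad\langle t_iu,v\rangle=\langle u,\de_{t_i}v\rangle.\end{equation}
In particular $\Theta$ is self-adjoint, and pieces of different degree $\lambda$ are orthogonal.

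We begin with the pure case. By taking orthogonal summands we may assume that $\cM$ is a simple $\cD$-module. Then the nilpotent endomorphism $N$ is zero.

\begin{lem}\label{lem-approx}
For fixed $p$ and $\lambda$, the Gaussian form on $F_p\cM^\lambda$ is a limit of forms which polarize this filtered space.
\end{lem}
\begin{proof}
Let $\widetilde\cM$ be the minimal extension of $\cM$ to $Y=(\bP^1)^r$, viewed as a right module, and choose $p_0$ with $F_{p_0-1}\widetilde\cM=0$. Write $(b)$ for the twist by $b$ times the divisor $Y\setminus\A^r$, and put $\Gamma_{i,b}=\Gamma(Y,F_i\widetilde\cM(b))$. These are finite dimensional subspaces of $F_i\cM$, and they exhaust it as $b\to\infty$. By \eqref{eq-graded}, the grading defines an action of a finite cover of $\C^*$ on $(\cM,F)$. This action extends to the filtered minimal extension, so each $\Gamma_{i,b}$ is graded. Choose $b_0$ such that $F_i\cM^\lambda\subseteq\Gamma_{i,b_0}$ for all $i\leq p$.

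Take $n>p-p_0$ and $b>b_0$, and let $q$ be large. For $c\in(\C^*)^r$, let $\cV_c$ be the external product of the pull-backs of $\cV$ by $t_i\mapsto c_it_i$, with its section $\omega_c$. Put $\psi=\prod\varphi(c_it_i)$. The characteristic variety of $\cV_c$ lies in the union of the conormal bundles of finitely many fibers of the projections $Y\to(\bP^1)^I$. For general $c$ these fibers are transverse to a Whitney stratification adapted to $\widetilde\cM$. So Lemma~\ref{lem-tensor} applies to $\widetilde\cM\otimes\cV_c$.

For $i\leq p_0+n$, Proposition~\ref{prop-kernel} and the Spencer resolution give
\[F_i\DR(\widetilde\cM\otimes\cV_c)=F_i\DR\big(\widetilde\cM\otimes\cD_Y\otimes\cO(b)\big)\simeq F_i\widetilde\cM(b).\]
In the notation of Theorem~\ref{thm-Saito}, it follows that $F_{p+1}H^{-2}=0$, and that $u\mapsto u\otimes\omega_c$ identifies $\Gamma_{i,b}$ with $F_iH^0$ for $i\leq p$. In particular $F_pH^0$ is primitive. Hence $\Gamma_{p,b}$, filtered by the $\Gamma_{i,b}$, is polarized by
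\[\langle u,v\rangle_\psi=\int_YS(u,\overline v)\,\psi.\]

Let $u,v$ be homogeneous of degrees $\mu,\mu'$. Since $\Theta$ acts on them by scalars, the rotation $t_i\mapsto e^{\sqrt{-1}a_i\vartheta}t_i$ multiplies $S(u,\overline v)$ by $e^{\sqrt{-1}(\mu-\mu')\vartheta}$. For $\vartheta=2\pi/q$ this rotation preserves $\psi$. Once $q$ exceeds all differences of degrees occurring in $\Gamma_{p,b}$, the grading is therefore orthogonal. So $\langle\,,\rangle_\psi$ polarizes the summand $F_p\cM^\lambda$.

It remains to pass to the limit. For $u,v\in F_p\cM^\lambda$, the expression $S(u,\overline v)\prod(1+|t_i|^2)^{-b_0}$ is a current on the compact manifold $Y$, so it has finite order. Hence there is an $s$ such that $\int_YS(u,\overline v)\prod f_i(t_i)$ is defined and continuous in the $f_i$ for the norm $\|\cdot\|_s$. When $\|\varphi\|_s<\infty$, this product agrees with the one in Lemma~\ref{lem-tensor}, as one sees by mollifying $\varphi$. Now $(1-|t|^2/n)_+^n\to e^{-|t|^2}$ in $\|\cdot\|_s$. Choose $n$ large, then $b$, then $q$, and finally general $c_i$ close to $n^{-1/2}$. By Lemma~\ref{lem-limit}, each $\frac{n!}{\pi^n}\varphi(c_it)$ is as close to $e^{-|t|^2}$ as we wish.
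\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Gauss}]
In the pure case we use induction on $p$, for all $\lambda$ at once. Assume that $F_{p-1}\cM^\lambda$ is polarized for every $\lambda$, and let $H_p^\lambda$ be its orthogonal complement in $F_p\cM^\lambda$. For the forms of Lemma~\ref{lem-approx}, the orthogonal projections onto $F_{p-1}\cM^\lambda$ converge to the Gaussian one. Hence the Gaussian form is $(-1)^p$-semidefinite on $H_p^\lambda$.

Let $u\in H_p^\lambda$ satisfy $\langle u,u\rangle=0$. Then $u$ is orthogonal to $F_p\cM$. By \eqref{eq-adjoint} we get $t_iu\in H_p^{\lambda+a_i}$ and
\[\sum_ia_i\langle t_iu,t_iu\rangle=\langle\Theta u,u\rangle=0.\]
The terms have the same sign, so each is zero. Repeating the argument gives $\langle t^\alpha u,t^\beta u\rangle=0$ for all $\alpha,\beta$. The Fourier transform of $S(u,\overline u)e^{-|t|^2}$ is entire, and we have just shown that its Taylor series vanishes. Thus $S(u,\overline u)=0$, and $S$ vanishes on $\cD u$. Since $\cM$ is simple, $u=0$. This completes the induction.

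For mixed $M$, define $\bF^q\cM^\lambda$ as the kernel of the map given by the pairing,
\[\cM^\lambda\longrightarrow\big(\overline{F_{q-1}(\cM^h)^\lambda}\big)^*.\]
The source and target are exact functors of $M$. The map is surjective for pure $M$ by what we have proved, hence for all $M$ by induction on the length of $W$. So $\bF^q\cM^\lambda$ is an exact functor too, and the filtration it induces on $\Gr^W_k\cM^\lambda$ is the one attached to $\Gr^W_kM$. There $\bF^{p+k+1}=F_p^\perp$, which is a complement of $F_p$.
\end{proof}

By \eqref{eq-adjoint}, the map $t_i$ has order $0$ and $\de_{t_i}$ has order $1$. Since $N$ lowers $W$ by $2$, it is a morphism $\cM^\lambda\to\cM^\lambda(-1)$.

\section{Koszul Complexes}\label{sect-Koszul}
\subsection{K\"ahler identities}
\begin{defi}
A \emph{K\"ahler complex of curvature $\chi$} is a finite sum of complex mixed Hodge structures $K=\bigoplus K^j$, with maps $d\colon K^j\to K^{j+1}$ of order $0$ and $\delta\colon K^j\to K^{j-1}$ of order $1$. We require that \eqref{eq-homotopy} holds for a morphism $N\colon K\to K(-1)$. We also require that each $\Gr^W_kK$ has a Hermitian form for which $d$ and $\delta$ are adjoint, and the $H_{p,k}$ are orthogonal and $(-1)^p$-definite.
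\end{defi}

If $X$ is a point, $K^\chi_L(\cM)$ is a K\"ahler complex by Theorem~\ref{thm-Gauss} and \eqref{eq-adjoint}. Here we take the $e_I$ to be orthogonal, with $\langle e_I,e_I\rangle=\prod_{i\in I}a_i$.

Let $K$ be any K\"ahler complex. By Lemma~\ref{lem-Deligne} it is graded by level, and
\[d=d''+d',\qquad\delta=\delta''+\delta',\]
where $d'',d',\delta'',\delta'$ change the level by $0,-1,1,0$ respectively. By naturality, $N$ raises the level by exactly $1$. Write $\{\,,\}$ for the anticommutator. Separating levels in \eqref{eq-homotopy}, we find that the four operators have square zero and that
\begin{equation}\label{eq-Kahler}
\begin{gathered}
\{d'',d'\}=\{\delta'',\delta'\}=\{d',\delta'\}=0,\qquad\{d'',\delta''\}=N,\\
\{d'',\delta'\}+\{d',\delta''\}=\chi.
\end{gathered}
\end{equation}
Define
\begin{equation}\label{eq-box}\Box_B=\{d'',\delta'\}=\{d,\delta'\},\qquad\Box_C=-\{\delta'',d'\}=-\{\delta,d'\}.\end{equation}
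Then $\Box_B-\Box_C=\chi$. The first operator commutes with $d''$ and $\delta'$, and the second with $\delta''$ and $d'$. Hence both commute with all four. They preserve the level and $W$, and \eqref{eq-box} gives filtered null-homotopies.

Each level is finite dimensional, so $K=\Psi\oplus R$, where $\Psi$ is the generalized kernel of $\Box_B\Box_C$ and both operators are invertible on $R$. This decomposition is natural, and is compatible with the level, with $W$ and with the four operators. By \eqref{eq-box}, $R$ is filtered contractible for both differentials.

\begin{lem}\label{lem-positive}
The eigenvalues of $\Box_B$ and $\Box_C$ are real and non-negative. On $\Psi$ we have $d'=0$ if $\chi\geq0$, and $\delta'=0$ if $\chi\leq0$. In particular $\Psi=\ker(\Box_B\Box_C)$. If $\chi=0$, then $d$ and $\delta$ vanish on $\Gr^W\Psi$.
\end{lem}
\begin{proof}
On $\Gr^W_kK$, multiply the form by $(-1)^p$ on $H_{p,k}$ to get a positive definite inner product. The adjointness of $d$ and $\delta$ becomes
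\[\delta'=(d'')^*,\qquad d'=-(\delta'')^*.\]
So on $\Gr^WK$ the operators $\Box_B$ and $\Box_C$ are the Laplacians of $d''$ and $\delta''$. This proves the first claim.

If $\chi\geq0$, it follows that $\Gr^W\Psi$ is the kernel of the Laplacian of $\delta''$. Hence $d'$ and $\delta''$ vanish on $\Gr^W\Psi$. By Lemma~\ref{lem-Deligne}, $d'$ preserves a splitting of $W$. It is therefore strict for $W$, both on $K$ and on the filtered summand $\Psi$. A strict map which is zero on $\Gr^W$ is zero, so $d'=0$ and $\Box_C=0$ on $\Psi$. The case $\chi\leq0$ is the same, with $\delta'$ and $d''$ in place of $d'$ and $\delta''$.
\end{proof}

\begin{prop}\label{prop-split}
Let $\chi=0$. There is a natural filtered isomorphism $(K,d,\delta)\cong(K,d'',\delta'')$. If moreover $K=\Gr^W_kK$, then $d''=\delta''=0$ on $\Psi$, and
\[R=R_0\oplus d''R_0\oplus\delta''R_0\oplus d''\delta''R_0\]
for a graded subspace $R_0$ on which $d''\delta''$ is injective.
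\end{prop}
\begin{proof}
Write $\Box=\Box_B=\Box_C$. Define $\eta=\Box^{-1}\delta'd'$ on $R$ and $\eta=0$ on $\Psi$. This operator lowers the level by $1$. By \eqref{eq-Kahler} and Lemma~\ref{lem-positive},
\[[d'',\eta]=d',\qquad[\delta'',\eta]=\delta',\qquad\eta d'=\eta\delta'=\eta^2=0.\]
Thus $1+\eta$ is a filtered automorphism with $d''(1+\eta)=(1+\eta)d$ and $\delta''(1+\eta)=(1+\eta)\delta$.

If $K=\Gr_k^WK$, then $N=0$, and the claim for $\Psi$ is in Lemma~\ref{lem-positive}. On $R$ put $h=\Box^{-1}\delta'$ and $g=-\Box^{-1}d'$. Then $\{d'',h\}=\{\delta'',g\}=1$, and all other anticommutators of these four operators vanish. These are the relations of a Clifford algebra, so $R$ is the free module on $R_0=\ker h\cap\ker g$ over the exterior algebra in $d'',\delta''$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-harmonic}}
The assertions about $\Box_B$ and $\Box_C$ have been proved, as has the decomposition in (1). The functor $\Psi$ is exact because it is a natural summand of an exact functor. To see that it is finite dimensional, we may then assume that $M$ is pure and $L$-monodromic. If $\chi\geq0$, then $\Psi$ is the space of harmonic elements for $\delta''$, so it is the cohomology of $\Gr^FC^\chi_L(\cM)$. The sum of these cohomologies over all $\chi$ is the Koszul homology of $\Gr^F\cM$ with respect to the symbols of the $\de_{t_i}$. This is a finitely generated graded $\C[t]$-module. As the $a_i$ are positive, its graded pieces are finite dimensional. For $\chi\leq0$, exchange the roles of the $t_i$ and the symbols of the $\de_{t_i}$.

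Now let $\chi=0$. The first claim of (2) is Proposition~\ref{prop-split}. To define $\bF$ on $\Psi$, repeat the construction of the Laplacian with the grading of Remark~\ref{rmk-mirror}, for which $N$ has degree $-1$. We get an operator $\overline\Box$, the anticommutator of the degree $0$ components of $d$ and $\delta$. As before it commutes with $d$ and $\delta$. It preserves this grading and $W$, and it agrees with $\Box$ on $\Gr^WK$. Let $\overline\Psi$ be its generalized kernel. The projection $\overline\Psi\to\Psi$ along $R$ commutes with $d$ and $\delta$ and is the identity on $\Gr^W$, so it is an isomorphism. We use it to transport $\bF$ to $\Psi$.

The induced filtrations on $\Gr^W_k\Psi$ are those of the Hodge substructure $\ker\Box\subseteq\Gr^W_kK$. Hence $(\Psi^j,F_\bullet,\bF^{\bullet-j},W_{\bullet-j})$ is a mixed Hodge structure. By Lemma~\ref{lem-positive}, $d$ and $\delta$ send $W_k\Psi$ to $W_{k-1}\Psi$. Since they have orders $0$ and $1$, they are morphisms as stated.

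By exactness, $M\mapsto(\Psi,d)$ extends to a triangulated functor on bounded derived categories. If $V$ is a mixed Hodge structure, then $K_L^0(\sigma_*V)=V$ with its three filtrations, so the functor sends $\sigma_*V$ to $V$. By \cite[Thm.~A]{CDO}, it kills every mixed Hodge module on which $\sigma^!$ vanishes. The cone of $\sigma_*\sigma^!M\to M$ is represented by a \v Cech complex of such modules, namely the localizations of $M$ along products of the $t_i$. Hence $(\Psi,d)\cong\sigma^!M$. The dual argument, applied to $M\to\sigma_*\sigma^*M$, gives the claim for $\delta$.

For (3), let $\chi>0$. On $\Psi$ we have $d=d''$ and $\{d,\delta'\}=\chi$. Put $\Phi=\Psi\cap\ker\delta'$. Then $\Psi=\Phi\oplus d\Phi$, and $d$ is injective on $\Phi$. The graded space $\Phi$ is stable under $N$ and $\delta$, and $\delta=\delta''$ on it. In particular $(\Phi,\delta)$ is strictly filtered. For $x\in\Phi$ we have
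\[\delta(dx)=(\chi+N)x-d(\delta x).\]
So $(\Psi,\delta)$ is the cone of $\chi+N\colon\Phi(1)\to\Phi$. If $z$ is the Rees variable, this map induces $\chi z+N$ on $H^\bullet(\Phi)[z]$. The latter is injective with cokernel $H^\bullet(\Phi)$, on which $z=-N/\chi$. For $\chi<0$ take $\Phi=\Psi\cap\ker d'$, so that $\Psi=\Phi\oplus\delta\Phi$, and argue in the same way. \qed

\subsection{Proof of Theorem~\ref{thm-main}}
Replace $M$ by $\Sp_L(M)$ for (1), and by $\Gr^W_k\Sp_L(M)$ for (2). For (2) we prove the $d\delta$-lemma together with the following claims, which give the stated isomorphisms. The natural maps from $\cP$ to $\ker d/\im d$ and to $\ker\delta/\im\delta$ are filtered isomorphisms. The natural maps
\begin{equation}\label{eq-formal}
\begin{gathered}
(K,d)\leftarrow(\ker\delta,d)\to(\ker\delta/\im\delta,\,0),\\
(K,\delta)\leftarrow(\ker d,\delta)\to(\ker d/\im d,\,0)
\end{gathered}
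\end{equation}
are filtered quasi-isomorphisms, with the Tate twists of $C^0_L$ in the second line.

First consider a K\"ahler complex of curvature $0$. By Proposition~\ref{prop-split} we may replace $d,\delta$ by $d'',\delta''$. Endomorphisms preserve the level and commute with this identification. Then $P$ raises the level by exactly $m$, so it is strict. If there is only one weight, the claims for (2) are read off from the decomposition in that proposition: on $R$ we have
\[\ker d''=\im d''=d''R_0\oplus d''\delta''R_0,\qquad\ker\delta''=\im\delta''=\delta''R_0\oplus d''\delta''R_0.\]
All of our claims pass to filtered direct summands and to direct limits. It is therefore enough to obtain $K$ from K\"ahler complexes by these operations.

The claims are local on $X$, so we may embed $X$ as a closed subvariety of $\A^n$. Locally, the direct image replaces $K$ by $\bigoplus_\alpha K\de_y^\alpha$, where $y$ are normal coordinates, and $K$ is a filtered summand of this. So assume $X=\A^n$. Let $\iota$ be the inclusion of $\{x_0\neq0\}$ in $\A^{n+1}_x\times\A^r_t$, and let $\rho(x,t)=(x_1/x_0,\dots,x_n/x_0,t)$. Define
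\[\widehat M=\iota_*\rho^*M[1]\ \text{ for (1)},\qquad\widehat M=\iota_{!*}\rho^*M[1]\ \text{ for (2)}.\]
In the second case $\widehat M$ is pure. In both cases $\widehat\cM\subseteq\cM[x_0^{\pm1}]$. So $\widehat\cM=\bigoplus\widehat\cM^{\ell,\lambda}$, where $\sum x_i\de_{x_i}$ acts on $\widehat\cM^{\ell,\lambda}$ by the integer $\ell$, and $\Theta-\lambda$ is nilpotent on it.

The module $\widehat M$ and its dual are monodromic on $\A^{n+1+r}$ for both slopes $(1,\dots,1,a)$ and $(2,\dots,2,a)$. By \eqref{eq-graded} their Hodge filtrations are bigraded, and by \eqref{eq-adjoint} different bidegrees are orthogonal. Hence Theorem~\ref{thm-Gauss} makes each $\widehat\cM^{\ell,\lambda}$ a mixed Hodge structure. By functoriality, $N$ gives a morphism $\widehat M\to\widehat M(-1)$, and endomorphisms of $M$ act on $\widehat M$. Thus
\[K_\ell=\bigoplus_I\widehat\cM^{\ell,a_I}e_I,\]
with $d$ and $\delta$ formed from the variables $t$ alone, is a K\"ahler complex of curvature $0$. It has only one weight in case (2).

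Finally, restriction to $\{x_0\neq0\}$ gives $(F_p\widehat\cM)[x_0^{-1}]=(F_p\cM)[x_0^{\pm1}]$, up to a fixed shift of $p$. Taking the part of degree $0$ in $x$, we obtain
\[(K,F)=\varinjlim\big(\cdots\to(K_\ell,F)\xrightarrow{\,x_0\,}(K_{\ell+1},F)\to\cdots\big).\]
The transition maps commute with $d$, $\delta$ and the endomorphisms of $M$. This completes the proof. \qed

\begin{rmk}
The same limit, taken with curvature $\chi\neq0$, recovers for arbitrary $X$ the filtered acyclicity of $B^\chi_L$ for $\chi>0$ and of $C^\chi_L$ for $\chi<0$.
\end{rmk}

We end with examples showing that the restrictions in the theorems are needed.

\begin{eg}
Let $X$ be a point, $r=1$ and $a_1=1$. For $\cM=\C[t]$, the map $\delta$ is not strict on $K^1_L(\cM)$. For $\cM=\C[t^{\pm1}]/\C[t]$, the map $d$ is not strict on $K^{-1}_L(\cM)$. So Theorem~\ref{thm-main}(1) requires $\chi=0$. For $\cM=\C[t^{\pm1}]$ and $\chi=0$, we have $\delta=0$ and $d\neq0$. So the $d\delta$-lemma can fail before passing to $\Gr^W$.
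\end{eg}

\begin{eg}\label{eg-base}
Let $X=\A^1_x$, $r=2$ and $L=s_1+s_2$. Let $\cM=\cO_T[1/f]/\cO_T$, where $f=t_2-xt_1$. This module is pure and $L$-monodromic, and $\sigma^!\cM\neq0$. Since $\de_xf=-t_1$, a non-zero operator of order $m$ in $\cD_X$ raises the pole order of any non-zero section by exactly $m$. Hence $\cM$ has no non-zero holonomic $\cD_X$-submodule. So no holonomic subcomplex of $B^0_L(\cM)$ computes $\sigma^!\cM$, and the subquotient $\cP$ in Theorem~\ref{thm-main} cannot be replaced by a submodule.
\end{eg}

\end{document}
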